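\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zodd}{Z_{\mathsf{odd}}}
\newcommand{\Ghat}{\widehat{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title{Conformal minors in graphs of bounded genus\\ and their clique-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is \emph{$J$-based} if it contains a bisubdivision $H$ of $J$ such that $G-V(H)$ has a perfect matching, and it is \emph{$J$-free} otherwise. For nonbipartite $G$, the problem of recognizing $J$-free graphs has been approached one $J$ at a time. For instance, Kothari and Murty [J.~Graph Theory, 2016] solved it for planar $G$ when $J$ is $K_4$ or the triangular prism.

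We solve it for every fixed $J$, in randomized polynomial time, when $G$ is planar or embeds in any fixed surface. The result extends to every minor-closed class in which perfect matchings can be counted in polynomial time (assuming $\mathsf{FP}\neq\#\mathsf{P}$). When $J$ is a cubic brick, only the bricks of $G$ need to lie in such a class. The main step is a deterministic algorithm that evaluates, in characteristic two, the generating polynomial of disjoint paths with prescribed ends together with a perfect matching of the remaining vertices.
\end{abstract}

\section{Conformal minors and covers}\label{sec:intro}

Undefined terms may be found in Bondy and Murty~\cite{BM} for graphs, in Lucchesi and Murty~\cite{LM} for perfect matchings, and in Mohar and Thomassen~\cite{MT} for surfaces. Graphs may have parallel edges but no loops, and $n$ and $m$ stand for the numbers of vertices and edges. \emph{Genus} always means Euler genus, so nonorientable surfaces are included.

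A subgraph $H$ of a graph $G$ is \emph{conformal} if $G-V(H)$ has a perfect matching. For example, a vertex of a simple $2$-connected cubic graph is \emph{$\lambda$-matchable}, in the sense of Raghul and Kothari~\cite{RK}, precisely when the claw centered at it is conformal. Conformal copies of a claw, or of any fixed graph, are easy to detect, since there are only polynomially many copies to examine. The subgraphs that govern the structure of matching covered graphs, however, have unbounded size.

A \emph{bisubdivision} of a graph $J$ is obtained by replacing each edge of $J$ with a path of odd length. If $G$ has a conformal bisubdivision of $J$, then $J$ is a \emph{conformal minor} of $G$ and $G$ is \emph{$J$-based}; otherwise, $G$ is \emph{$J$-free}. Taking alternate edges of each of these paths gives the following link with $\lambda$-matchability.

\begin{proposition}\label{lambda}
If $H$ is a conformal bisubdivision of a cubic graph in $G$, then $G$ has a spanning subgraph in which the cubic vertices of $H$ have degree three and all other vertices have degree one. \qed
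\end{proposition}

For a given set of vertices, the conclusion above may be tested by matching computations. But it does not record which of these vertices are joined to which, so it cannot tell $K_{3,3}$ from the triangular prism $\overline{C_6}$. Recovering that information is the subject of this paper.

Lov\'asz~\cite{Lov83} proved that every nonbipartite matching covered graph is $K_4$-based or $\overline{C_6}$-based. This raised the question of recognizing $J$-free graphs; see \cite[Problems 12.17 and 12.18]{LM}. Kothari and Murty~\cite{KM} used $\lambda$-matchability to obtain the following reduction to the bricks produced by the tight cut decomposition procedure.

\begin{theorem}\label{km}
Let $J$ be a cubic brick. A matching covered graph is $J$-free if and only if all of its bricks are $J$-free.
\end{theorem}

They went on to characterize the planar bricks that are $K_4$-free, and those that are $\overline{C_6}$-free. Joshi, Diwan, Raghul and Kothari~\cite{JDRK} settled the case in which $J$ consists of three parallel edges. More is known when $G$ is bipartite. There, $K_{3,3}$-freeness is equivalent to being Pfaffian~\cite{Lit}, and can be tested in polynomial time~\cite{McC,RST}. Giannopoulou, Kreutzer and Wiederrecht~\cite{GKW} test bipartite graphs for any fixed planar matching minor. For nonbipartite $G$, we know of no earlier polynomial-time method that applies to all $J$, even when $G$ is planar.

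Let us say that $J$-freeness is \emph{efficiently testable} in a class of graphs if there is a randomized polynomial-time algorithm that, given a member $G$ of the class, does the following.
\begin{itemize}
\item If $G$ is $J$-free, it reports failure.
\item If $G$ is $J$-based, it returns a conformal bisubdivision of $J$ with probability at least $\frac12$, and otherwise reports failure.
\end{itemize}
In particular, recognizing the $J$-free members of the class is then in $\mathsf{coRP}$. We now state our main result in its simplest form.

\begin{theorem}\label{main-surface}
For every graph $J$ and every integer $g$, $J$-freeness is efficiently testable in the class of graphs of genus at most $g$.
\end{theorem}

One has to fix $J$ here, since a graph of order $n$ is $C_n$-based if and only if it is Hamiltonian.

In order to state the general form, we need tree decompositions. The \emph{torso} at a node is the simple graph on its bag in which two vertices are adjacent if they are adjacent in $G$ or lie together in a neighboring bag. A \emph{$g$-decomposition} of $G$ is a tree decomposition in which each torso has a set of at most $g$ vertices whose deletion leaves a graph of genus at most $g$. Thilikos and Wiederrecht~\cite{TW} defined a sequence of graphs, the shallow vortex grids, with the following property. We call a minor-closed class \emph{vortex-free} if it omits at least one of them.

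\begin{theorem}\label{tw}
For each vortex-free class, there are an integer $g$ and a polynomial-time algorithm that finds a $g$-decomposition of any given member. Counting perfect matchings is possible in polynomial time in each vortex-free class, and is $\#\mathsf{P}$-hard in every other minor-closed class.
\end{theorem}

Besides the graphs of bounded genus, examples include the apex graphs, the graphs with no $K_5$ minor, and those with no $K_{3,3}$ minor.

\begin{theorem}\label{main}
For every graph $J$, $J$-freeness is efficiently testable in every vortex-free class.
\end{theorem}

Theorems~\ref{main-surface} and~\ref{main} are proved in Section~\ref{sec:minors}, where we also treat matching minors and $S$-minors. The bricks of a matching covered graph can be computed in polynomial time~\cite{ELP}. Hence Theorem~\ref{km} yields the following, which places no restriction on the braces.

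\begin{corollary}
Fix a cubic brick $J$ and a vortex-free class. Deciding whether a matching covered graph, all of whose bricks lie in this class, is $J$-free is in $\mathsf{coRP}$. \qed
\end{corollary}

We now describe the tool behind these results. A \emph{pattern} in $G$ is a list $\pi$ of pairs $(s_1,t_1),\dots,(s_k,t_k)$ of vertices in which no vertex occurs in two different pairs; we permit $s_i=t_i$. A \emph{$\pi$-cover} consists of disjoint paths $P_1,\dots,P_k$, where $P_i$ joins $s_i$ and $t_i$, together with a perfect matching $M$ of the graph left after deleting the vertices of these paths. Introduce a variable $x_e$ for each edge $e$, and define a polynomial over $\F_2$ by summing over all $\pi$-covers:
\[
Z(G,\pi):=\sum\ \prod_{e\in E(P_1)\cup\dots\cup E(P_k)}x_e\ \prod_{e\in M}x_e^2 .
\]
We let $\Zodd(G,\pi)$ denote the same sum restricted to the \emph{odd} covers, in which every $P_i$ has odd length. A cover can be read off from its monomial, so no two terms cancel.

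\begin{proposition}\label{nonzero}
The polynomials $Z(G,\pi)$ and $\Zodd(G,\pi)$ have degree at most $n$. The first is nonzero if and only if $G$ has a $\pi$-cover, and the second is nonzero if and only if $G$ has an odd one. \qed
\end{proposition}

The next theorem, which involves no randomness, is the heart of the paper.

\begin{theorem}\label{evaluate}
For fixed $g$ and $k$, there is a deterministic polynomial-time algorithm that evaluates $Z(G,\pi)$, given a graph $G$ with a $g$-decomposition, a pattern $\pi$ of at most $k$ pairs, and values for the variables in a finite field of characteristic two.
\end{theorem}

We prove it first for graphs on surfaces, in Section~\ref{sec:surfaces}, and then extend it along tree decompositions in Section~\ref{sec:sums}.

Our approach owes several ideas to earlier work.
\begin{itemize}
\item When only the set of first ends and the set of last ends are prescribed, covers are the perfect path-matchings of Cunningham and Geelen~\cite{CG}.
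\item Detecting matchings by random evaluation goes back to Lov\'asz~\cite{Lov79}. Discarding unwanted cycles by computing modulo two, or a power of two, is a device of~\cite{BH,BHT,HN,Wah}.
\item Schr\"odinger-type or Kasteleyn matrices with $2\times2$ blocks are standard in the study of loop models. The version closest to ours is due to Kenyon~\cite{Ken}, who used it to separate the isotopy classes of double-dimer loops in bipartite planar graphs. Kenyon and Wu~\cite{KW} study symplectic connections on planar graphs that need not be bipartite.
\item Like Kenyon, we rely on the linear independence of trace functions of multicurves; see Fock and Goncharov~\cite{FG}.
\item Schrijver's algorithm for disjoint paths in planar digraphs~\cite{Sch} already exploits the fact that only polynomially many homotopy types of solutions can occur.
\end{itemize}
What makes these ideas fit our problem is characteristic two. There, no bipartition and no Pfaffian orientation is needed, and every contractible cycle receives weight zero, including the odd cycles that would spoil conformality. A separate counting argument (Lemma~\ref{odd}) controls the parity of each path.

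Two limitations should be stated. We do not settle the problem for arbitrary host graphs $G$, and we do not know how to remove the randomness from Theorem~\ref{main}.

\section{Covers in graphs on surfaces}\label{sec:surfaces}

We shall close up the $k$ paths into $k$ cycles by adding new edges, and then show that a single Pfaffian lists all systems of cycles according to their topological type. We begin with the Pfaffian, which makes sense for any graph.

A \emph{$2$-matching} of $G$ is a function $F:E(G)\to\{0,1,2\}$ whose values sum to two at each vertex. Its edges of value one form disjoint cycles, possibly of length two, which we call the \emph{cycles of $F$}. Its edges of value two form a perfect matching of the other vertices. We write $x^F:=\prod_e x_e^{F(e)}$.

Let $R$ be a commutative ring of characteristic two, and let $x_e\in R$ for each edge $e$. A \emph{connection} assigns a matrix $\phi_e\in SL_2(R)$ to each of the two orientations of each edge $e$, so that opposite orientations receive inverse matrices. The \emph{holonomy} of a walk is the product of the matrices along it, taken from left to right. For a cycle $C$, let $\tr(C)$ be the trace of its holonomy. This depends neither on the starting vertex nor on the direction, because a matrix in $SL_2(R)$ has the same trace as its inverse. Note that the identity matrix has trace zero.

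Let $S:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Define a matrix $A$, with rows and columns indexed by $V(G)\times\{1,2\}$, whose $(u,v)$ block is $\sum_e x_e\phi_eS$; the sum is over the edges joining $u$ and $v$, oriented from $u$ to $v$. In characteristic two, $\phi S\phi^{T}=(\det\phi)S$, and so $(\phi_eS)^T=\phi_e^{-1}S$. Thus $A$ is symmetric with zero diagonal. It is therefore alternating, and its Pfaffian is defined.

\begin{lemma}\label{trace}
{\sc [Trace Lemma]}\newline
With the sum taken over all $2$-matchings $F$ of $G$,
\[
\Pf(A)=\sum_F\ x^F\prod_{C\text{ a cycle of }F}\tr(C).
\]
\end{lemma}

\begin{proof}
Form a graph on $V(G)\times\{1,2\}$ by replacing each edge $e$ from $u$ to $v$ with four edges, where the edge from $(u,a)$ to $(v,b)$ has weight $x_e(\phi_eS)_{ab}$. Since signs play no role, $\Pf(A)$ is the total weight of the perfect matchings of this graph. Each of them projects to a $2$-matching of $G$. The perfect matchings that project to a given $F$ are obtained by lifting each cycle and each edge of value two independently.

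An edge $e$ of value two has two lifts. Their total weight is the permanent of $x_e\phi_eS$, which equals its determinant $x_e^2$.

Now consider a cycle $v_0e_1v_1\dots e_\ell v_\ell$, where $v_\ell=v_0$. A lift is specified by choosing, for each $j$, the copy $(v_j,a_j)$ that is covered by the lift of $e_{j+1}$; the other copy of $v_j$ is then covered by the lift of $e_j$. As multiplication by $S$ exchanges the two columns, the lift of $e_j$ has weight $x_{e_j}(\phi_{e_j})_{a_{j-1}a_j}$. Summing the product of these weights over all choices gives $x_{e_1}\cdots x_{e_\ell}\tr(\phi_{e_1}\cdots\phi_{e_\ell})$.
\end{proof}

Our next goal is a connection whose traces reveal the topology of the cycles. Let $\Sigma$ be a closed surface and let $p$ be a point of it. By a \emph{triangulation} we mean a system of loops based at $p$, called \emph{arcs}, that are simple, meet only at $p$, and cut $\Sigma$ into triangles. Two sides of a triangle may come from the same arc.

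A \emph{multicurve} is a finite, possibly empty, family of disjoint simple closed curves in $\Sigma-p$, none of which is contractible in $\Sigma-p$. It is \emph{normal} if it is transverse to the arcs and each of its segments in a triangle joins two different sides. Its \emph{coordinate vector} $\mu$ records the number $\mu_\alpha$ of its crossings with each arc $\alpha$, and we let $|\mu|:=\sum_\alpha\mu_\alpha$. The following is standard.

\begin{lemma}\label{normal}
A multicurve transverse to the arcs is isotopic, in $\Sigma-p$, to a normal one with no more crossings. A normal multicurve is determined up to isotopy by its coordinate vector $\mu$, and its components can be traced in time polynomial in $|\mu|$ and the number of arcs.
\end{lemma}

\begin{proof}
If some segment has both ends on the same side of a triangle, push an innermost such segment across that side. This removes two crossings. No component lies inside a triangle, as it would be contractible. Hence the process ends with a normal multicurve.

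If the sides of a triangle are crossed $a$, $b$ and $c$ times by a normal multicurve, then $(a+b-c)/2$ segments join the first two sides, and they are nested around the corner between these sides. Likewise for the other corners. Finally, the segments are glued along each arc in the order in which their ends appear.
\end{proof}

Fix a finite field $\F$ of characteristic two. From now on, $R$ is the ring of Laurent polynomials over $\F$ with one variable $y_\alpha$ for each arc $\alpha$. Consider the following members of $SL_2(R)$, which satisfy $X_\alpha^2=\Omega^3=I$:
\[
X_\alpha:=\begin{pmatrix}0&y_\alpha\\ y_\alpha^{-1}&0\end{pmatrix},
\qquad
\Omega:=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
Label the three sides of each triangle with $0,1,2$ arbitrarily. Suppose that a curve crosses an arc $\alpha$, leaving a triangle through its side $i$ and entering a triangle through its side $j$. To this crossing we assign the matrix $\Omega^iX_\alpha\Omega^{-j}$, and the \emph{holonomy} of the curve is the product of the matrices assigned to its crossings.

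The reverse crossing receives the inverse matrix. A homotopy in $\Sigma-p$ changes the sequence of crossings only by inserting or deleting a crossing followed at once by its reverse, and, for closed curves, by cyclic shifts. Consequently, holonomy is invariant under homotopies that fix the ends. For closed curves, the trace of the holonomy and the parity of the number of crossings with each arc are invariant under all homotopies. In particular, a closed curve that is contractible in $\Sigma-p$ has holonomy $I$ and trace zero.

For a normal multicurve with coordinate vector $\mu$, let $\tau_\mu\in R$ be the product of the traces of its components, and let $y^\mu:=\prod_\alpha y_\alpha^{\mu_\alpha}$.

\begin{lemma}\label{leading}
Every monomial of $\tau_\mu-y^\mu$ has total degree less than $|\mu|$.
\end{lemma}

\begin{proof}
It suffices to consider a single normal curve. Such a curve enters and leaves each triangle through sides with different labels. Its trace is therefore the trace of a product that has, for each crossing with an arc $\alpha$, one of the two factors
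\[
X_\alpha\Omega=\begin{pmatrix}y_\alpha&y_\alpha\\0&y_\alpha^{-1}\end{pmatrix},
\qquad
X_\alpha\Omega^2=\begin{pmatrix}y_\alpha&0\\y_\alpha^{-1}&y_\alpha^{-1}\end{pmatrix}.
\]
Expand the trace as a sum over cyclic sequences of indices. The constant sequence $1,1,\dots,1$ contributes $y^\mu$. Every other sequence uses an entry from a second row, so it contributes zero or a monomial of smaller total degree.
\end{proof}

\begin{corollary}\label{expand}
Fix the number of arcs. Suppose that $f\in R$ is an $\F$-linear combination $\sum_\mu c_\mu\tau_\mu$ in which each $|\mu|$ is at most $N$. Then the coefficients $c_\mu$ are unique, and they can be computed from $f$ with a number of field operations that is polynomial in $N$.
\end{corollary}

\begin{proof}
By Lemma~\ref{leading}, the terms of largest total degree in $f$ are precisely the terms $c_\mu y^\mu$ for which $c_\mu\ne0$ and $|\mu|$ is largest. Read off one of them, compute $\tau_\mu$ using Lemma~\ref{normal}, subtract $c_\mu\tau_\mu$, and repeat. There are polynomially many vectors $\mu$, and every Laurent polynomial that arises has polynomially many terms.
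\end{proof}

We now return to graphs. With Section~\ref{sec:sums} in mind, we allow arbitrary subgraphs to be attached to an embedded graph along small cliques. Embeddings are specified by signed rotation systems. Thus each component is cellularly embedded in a surface of its own, and the genus of the embedding is the sum of the genera of these surfaces.

A \emph{drawing} of $G$ consists of an embedded graph $H$ with $V(H)\subseteq V(G)$, called the \emph{frame}, and a family of edge-disjoint subgraphs whose union is $G$, called \emph{flaps}, subject to two conditions:
\begin{enumerate}[label=(D\arabic*)]
\item every vertex that lies in two flaps belongs to the frame, and
\item every flap $K$ has a \emph{seat}: a subgraph of $H$, with vertex set $V(K)\cap V(H)$, that is null, or a vertex, or an edge, or a triangle bounding a face.
\end{enumerate}
The edges of the frame need not be edges of $G$, and several flaps may have the same seat. Each triangular seat comes with a designated face that it bounds, and all other faces are \emph{free}. For instance, an embedded graph is its own frame, with its edges and isolated vertices as flaps.

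Suppose that $G$ has a drawing whose frame has genus at most $g$. Let $(s_1,t_1),\dots,(s_k,t_k)$, where $k\geq1$, be a pattern formed by $2k$ distinct vertices of the frame. Let $\Ghat$ be obtained from $G$ by adding a new edge $f_i:=s_it_i$ for each $i$.

\begin{lemma}\label{triangulate}
One can construct, in polynomial time, a drawing of $\Ghat$ with the same frame vertices, whose frame is connected and lies in a surface $\Sigma$ of genus $h\le g+2k$, together with a point $p$ in a free face and a triangulation with $3h-3$ arcs, such that:
\begin{enumerate}[label=(\roman*)]
\item each $f_i$ is a flap, is an edge of the frame, and lies in no seat other than its own;
\item the arcs avoid the vertices of the frame, and each edge of the frame has at most $8h^2$ crossings with them; and
\item for each $i$, there is an arc $\alpha_i$ such that $f_i$ is the only edge of the frame that crosses $\alpha_i$ an odd number of times.
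\end{enumerate}
\end{lemma}

\begin{proof}
Doubling an edge of the frame creates a free face of length two. Every triangular face remains triangular, and we adjust the seats accordingly. In this way any vertex can be supplied with a free face; an isolated vertex has one already. By joining components with new edges drawn through free faces, we make the frame connected without increasing its genus.

Next, create $2k$ distinct free faces, one at each vertex of the pattern. For each $i$, attach a handle joining the faces at $s_i$ and $t_i$, and draw $f_i$ along it. These two faces merge into one, which lies on both sides of $f_i$. The embedding is still cellular, its genus $h$ satisfies $2\le h\le g+2k$, and $(i)$ holds.

We now use a tree--cotree decomposition~\cite{Epp}. Take a spanning tree $T$ of the frame that avoids $f_1,\dots,f_k$, and a spanning tree $T^*$ of the dual graph that contains no edge dual to an edge of $T$. By Euler's formula, exactly $h$ edges are left over. They include $f_1,\dots,f_k$, whose duals are loops. Cutting $\Sigma$ along $T^*$ and the duals of the leftover edges produces a disc, namely a thickening of $T$.

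Let $p$ be the dual vertex in some free face, and shrink $T^*$ to $p$. Each leftover edge gives a loop that starts at $p$, runs alongside $T^*$, crosses that edge, and returns alongside $T^*$. These $h$ loops cut $\Sigma$ into a $2h$-gon, and each of them crosses each edge of the frame at most twice. The loop $\alpha_i$ that comes from $f_i$ leaves and returns alongside the same path of $T^*$. This proves $(iii)$.

Finally, triangulate the polygon with $2h-3$ diagonals, each drawn close to a portion of its boundary. An edge of the frame meets the boundary of the polygon in at most $4h$ points, so it crosses each diagonal at most $4h$ times. Hence it has at most $2h+4h(2h-3)\le 8h^2$ crossings in all.
\end{proof}

We are now in a position to prove the surface case of Theorem~\ref{evaluate}.

\begin{theorem}\label{drawn}
For fixed $g$ and $k$, one can evaluate $Z(G,\pi)$ deterministically in polynomial time, given a drawing of $G$ whose frame has genus at most $g$, a pattern $\pi$ of at most $k$ pairs of vertices of the frame, and values for the variables in a finite field $\F$ of characteristic two.
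\end{theorem}

\begin{proof}
A pair with $s_i=t_i$ is handled by deleting that vertex, which leaves a drawing of no larger genus. If no pair remains, add a new component consisting of one edge, with value $1$, whose ends form a pair. We may thus apply Lemma~\ref{triangulate}. Set $x_{f_i}:=1$ for each $i$.

Call a $2$-matching of $\Ghat$ \emph{good} if it has exactly $k$ cycles and these can be numbered so that $f_i$ lies in the $i$-th. Deleting $f_1,\dots,f_k$ is a bijection from the good $2$-matchings to the $\pi$-covers of $G$. Hence $Z(G,\pi)$ is the sum of $x^F$ over all good $F$.

We first define a connection on $\Ghat$. Let $K$ be a flap. If its seat is null, give all of its edges the identity matrix. Otherwise, choose a vertex $b$ of its seat. For $v\in V(K)$, let $\rho(v):=v$ if $v$ is in the frame, and $\rho(v):=b$ if not. To an edge of $K$ oriented from $u$ to $v$, assign the holonomy of the edge of the seat from $\rho(u)$ to $\rho(v)$, or the identity matrix if $\rho(u)=\rho(v)$.

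A triangular seat bounds a face that does not contain $p$, and so has holonomy $I$. It follows that every cycle within $K$ has holonomy $I$. It also follows that a path within $K$ between two vertices of the frame has the same holonomy as the edge of the seat that joins them.

Now let $C$ be a cycle of $\Ghat$ that does not lie within one flap. By (D1), it has at least two vertices in the frame, and these divide it into paths each of which lies within a flap. Replace each such path by the corresponding edge of the seat of its flap. The result is a closed walk $C'$ in the frame with the same trace as $C$. It visits no vertex twice, so it is either a cycle or one edge traversed back and forth. Disjoint cycles $C$ yield disjoint walks $C'$. Moreover, by parts $(i)$ and $(iii)$ of Lemma~\ref{triangulate},
\begin{equation}\label{parity}
C\text{ contains }f_i\quad\Longleftrightarrow\quad C'\text{ crosses }\alpha_i\text{ an odd number of times.}
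\end{equation}

Call a $2$-matching $F$ \emph{essential} if none of its cycles $C$ lies within one flap and none of the walks $C'$ is contractible in $\Sigma-p$. If $F$ is not essential, then one of its cycles has trace zero. If $F$ is essential, then the walks $C'$ form a multicurve. By Lemma~\ref{normal}, this is isotopic to a normal multicurve, whose coordinate vector $\mu(F)$ satisfies $|\mu(F)|\le 8h^2n$. The Trace Lemma now gives
\[
\Pf(A)=\sum_\mu c_\mu\tau_\mu,
\qquad\text{where}\qquad
c_\mu:=\sum_{F\text{ essential},\ \mu(F)=\mu}x^F\ \in\F.
\]

Call a coordinate vector \emph{good} if its multicurve has exactly $k$ components, and these can be numbered so that the $j$-th crosses $\alpha_i$ an odd number of times precisely when $i=j$. By \eqref{parity}, an essential $F$ is good if and only if $\mu(F)$ is good. Furthermore, every good $F$ is essential. Indeed, its $i$-th cycle $C$ contains $f_i$, so it does not lie within one flap; and $C'$ is not contractible, by \eqref{parity}. We conclude that
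\[
Z(G,\pi)=\sum_{\mu\text{ good}}c_\mu .
\]

It remains to compute the right-hand side. The entries of $A$ are Laurent polynomials of bounded degree in a bounded number of variables. Hence a division-free algorithm~\cite{Ber} computes $\det(A)=\Pf(A)^2$ in polynomial time. We obtain $\Pf(A)$ by halving all exponents and taking the square root, in $\F$, of each coefficient. Corollary~\ref{expand} then yields the coefficients $c_\mu$, and Lemma~\ref{normal} allows us to decide which vectors $\mu$ are good.
\end{proof}

\section{Covers in clique-sums}\label{sec:sums}

We now deduce Theorem~\ref{evaluate} from Theorem~\ref{drawn}. The first step is to refine the decomposition until the cliques along which the bags are glued can serve as seats. For a node $t$, we denote its bag by $B_t$.

\begin{lemma}\label{refine}
For fixed $g$, a $g$-decomposition can be converted in polynomial time into a tree decomposition in which each node $t$ has a set $A_t\subseteq B_t$ and an embedded simple graph $H_t$ on $B_t-A_t$ such that:
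\begin{enumerate}[label=(\roman*)]
\item $|A_t|\le4g+1$, and the embedding of $H_t$ has genus at most $g$;
\item $H_t$ contains the graph obtained from the torso at $t$ by deleting $A_t$; and
\item $H_t$ has no $K_4$ subgraph, and each of its triangles bounds a face.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $g$, an embedding of minimum genus can be found in linear time if that genus is at most $g$~\cite{Moh}. So we can find, by exhaustive search, sets $A_t$ of size at most $g$ and graphs $H_t$ that satisfy $(i)$ and $(ii)$. We then apply the following two operations for as long as possible, giving priority to the first.

Suppose that a clique, possibly empty, separates $H_t$. Write $H_t$ as the union of two smaller induced subgraphs that meet in this clique. Replace $t$ by two adjacent nodes, each having one of these subgraphs and the set $A_t$. Every clique of $H_t$ lies in one of the two subgraphs, so each former neighbor of $t$ can be attached to one of the new nodes. Cliques of $H_t$ have bounded size, so a separating one can be found in polynomial time. The operation is applied at most $n^2$ times per original node, since each application permanently separates some pair of nonadjacent vertices.

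Suppose that $H_t$ is connected, and that a minimum-genus embedding of it has a noncontractible triangle. Move the vertices of this triangle from $H_t$ to $A_t$. Every component of what remains has smaller genus~\cite[Section 4.2]{MT}, and the first operation will separate these components. Thus each set $A_t$ gains at most $3g$ vertices in this way.

When neither operation applies, each triangle of $H_t$ bounds a disc and does not separate $H_t$. If $H_t$ is planar, one of the two sides of the triangle is therefore a face. If $H_t$ is not planar, then some vertex lies outside the closed disc, so no vertex lies inside it, and again the triangle bounds a face. Finally, if $H_t$ has a $K_4$ subgraph, then the faces bounded by its four triangles fill a sphere, so $H_t$ is $K_4$. In this case we move one more vertex to $A_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{evaluate}]
As before, we may assume that the pattern consists of distinct vertices, which we call \emph{terminals}. Apply Lemma~\ref{refine}. Adjacent bags then share at most $4g+4$ vertices. Root the tree, and add all terminals to every bag.

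Let $S_t$ be the intersection of $B_t$ with the bag of the parent of $t$; for the root, let $S_t$ be the set of terminals. Add $S_t$ to $A_t$, deleting these vertices from $H_t$. The sets $S_t$ and $A_t$ have bounded size. For every child $c$ of $t$, the set $S_c-A_t$ is empty or spans a vertex, an edge, or a facial triangle of $H_t$.

Assign each edge of $G$ to one node whose bag contains both of its ends. Let $G_t$ be the graph formed by the bags, and the assigned edges, of $t$ and its descendants. For a function $F:E(G_t)\to\{0,1,2\}$, the \emph{degree} of a vertex is the sum of the values of $F$ at that vertex. Call $F$ a \emph{partial cover} at $t$ if
\begin{itemize}
\item each vertex outside $S_t$ has degree two,
\item each vertex of $S_t$ has degree at most two, and
\item the edges of value one contain no cycle.
\end{itemize}
The edges of value one then form paths that pair up the vertices of degree one. The \emph{state} of $F$ consists of this pairing and the degrees of the vertices of $S_t$. Let $Z_t(\sigma)$ be the sum of $x^F$ over the partial covers at $t$ with state $\sigma$. There are boundedly many states at each node, and $Z(G,\pi)$ is one of the values $Z_t(\sigma)$ at the root. We shall compute all of these values, from the leaves upwards.

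Let $F$ be a partial cover at $t$. Its restriction to $G_c$, for any child $c$, is a partial cover at $c$. Call $c$ \emph{active} if this restriction gives positive degree to a vertex of $A_t$. Call an edge assigned to $t$ \emph{active} if it has positive value and an end in $A_t$. In total, at most $2|A_t|$ children and edges are active. For $v\in B_t$, let $d(v)$ be the degree that $v$ receives from the active children and edges. Note that $d(v)=0$ for all but boundedly many $v$.

Form a graph $G'$ as follows. Take the bag $B_t$, the edges assigned to $t$, and the graphs $G_c$ of the inactive children. Then delete $A_t$, and all vertices $v$ with $d(v)=2$. The restriction of $F$ to $G'$ is a $\pi'$-cover of $G'$, for a unique pairing $\pi'$ of the vertices $v\in B_t-A_t$ with $d(v)=1$.

The \emph{type} of $F$ consists of the active children with their states, the active edges with their values, and the pairing $\pi'$. There are polynomially many candidates for a type. In each candidate we require that the listed children and edges give positive degree to $A_t$, as in the definition of being active.

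Given a candidate, choose a partial cover with the prescribed state at each active child, the prescribed values on the active edges, and a $\pi'$-cover of $G'$. Extend by zero. Whether the resulting function is a partial cover at $t$ with state $\sigma$ depends only on the candidate, because the degrees and the way in which the paths link up are determined by it. If it is one, then its type is the given candidate. Consequently, $Z_t(\sigma)$ is the sum, over the suitable candidates, of
\[
Z(G',\pi')\ \prod_{c\text{ active}}Z_c(\sigma_c)\ \prod_{e\text{ active}}x_e^{F(e)},
\]
where $\sigma_c$ is the state prescribed for $c$.

The values $Z_c(\sigma_c)$ are already known. The graph $G'$ has a drawing whose frame is $H_t$ without the deleted vertices. Its flaps are the remaining parts of the graphs $G_c$ for inactive $c$, the remaining edges assigned to $t$, and any isolated vertices. Since $\pi'$ consists of boundedly many pairs of vertices of the frame, Theorem~\ref{drawn} evaluates $Z(G',\pi')$ in polynomial time.
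\end{proof}

\section{Recognizing $J$-free graphs}\label{sec:minors}

A bisubdivision requires each of its paths to be odd. In a nonbipartite graph, the topology of a path says nothing about its parity. We recover the parities by counting each cover once for every way of marking one edge on each of its paths.

Let $\pi$ be a pattern with pairs $(s_1,t_1),\dots,(s_k,t_k)$. A \emph{marking} is a list $\mathbf{e}$ of oriented edges $e_1,\dots,e_k$, with $e_i$ directed from $u_i$ to $v_i$, such that the $2k$ pairs
\[
(s_1,u_1),\ (v_1,t_1),\ \dots,\ (s_k,u_k),\ (v_k,t_k)
\]
form a pattern. We denote this pattern by $\pi_{\mathbf e}$. Note that $u_i=s_i$ and $v_i=t_i$ are permitted.

\begin{lemma}\label{odd}
With the sum taken over all markings $\mathbf e$,
\[
\Zodd(G,\pi)=\sum_{\mathbf e}\ x_{e_1}\cdots x_{e_k}\,Z(G,\pi_{\mathbf e}).
\]
Consequently, Theorem~\ref{evaluate} also holds with $\Zodd$ in place of $Z$.
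\end{lemma}

\begin{proof}
Adding the edges $e_1,\dots,e_k$ to a $\pi_{\mathbf e}$-cover produces a $\pi$-cover in which $P_i$, traversed from $s_i$ to $t_i$, contains the oriented edge $e_i$. Conversely, deleting any one edge from each path of a $\pi$-cover produces a $\pi_{\mathbf e}$-cover for the corresponding marking. Thus the monomial of a $\pi$-cover occurs exactly $\prod_i|E(P_i)|$ times on the right-hand side. This number is odd if and only if the cover is odd. There are at most $(2m)^k$ markings, which proves the last statement.
\end{proof}

We can now prove our main results.

\begin{proof}[Proof of Theorems~\ref{main-surface} and~\ref{main}]
In both cases we have a $g$-decomposition of $G$ for some fixed $g$. In the first case it consists of a single bag, and in the second it is provided by Theorem~\ref{tw}. Every subgraph of $G$ inherits a $g$-decomposition.

A \emph{placement} of $J$ consists of an injection $\iota:V(J)\to V(G)$ and, for each edge $ab$ of $J$, one of the following:
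\begin{enumerate}[label=(\roman*)]
\item an edge of $G$ joining $\iota(a)$ and $\iota(b)$, or
\item two edges $\iota(a)s$ and $\iota(b)t$ of $G$, where $s$ and $t$ lie outside the image of $\iota$.
\end{enumerate}
All chosen edges are required to be distinct, and so are all the vertices $s$ and $t$ that occur in $(ii)$. The pairs $(s,t)$ form a pattern $\pi$ in $G^*:=G-\iota(V(J))$. There are polynomially many placements.

An odd path of length at least three remains odd when its first and last edges are removed. Hence $G$ is $J$-based if and only if, for some placement, $G^*$ has an odd $\pi$-cover. By Proposition~\ref{nonzero}, this happens if and only if $\Zodd(G^*,\pi)\neq0$ for some placement.

Let $\F$ be the smallest field of characteristic two with at least $2n(m+1)$ elements. We test whether a polynomial is nonzero by evaluating it at a uniformly random point, using Lemma~\ref{odd}. By the Schwartz--Zippel Lemma~\cite{Schw,Zip}, a nonzero polynomial of degree at most $n$ fails this test with probability at most $1/(2m+2)$.

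For each placement, we test $\Zodd(G^*,\pi)$. If it passes, we go through the edges of $G^*$ in turn, and delete an edge whenever the polynomial of the resulting subgraph still passes. Suppose that an odd $\pi$-cover exists. With probability at least $\frac12$, none of these at most $m+1$ tests errs. In that event, the final subgraph has an odd $\pi$-cover, but loses this property when any edge is deleted. Its edges are therefore exactly those of one such cover. The paths of this cover and the edges of the placement form a conformal bisubdivision of $J$. We verify this before returning it, and we report failure if no placement succeeds.
\end{proof}

We finish with the two other containment relations used in matching theory; see~\cite{KLLS} for a comparison of all three. To \emph{bicontract} a vertex of degree two with two distinct neighbors is to contract both edges incident with it. A graph $J$ is a \emph{matching minor} of $G$ if it can be obtained by bicontractions from a conformal matching covered subgraph of $G$. A graph $J$ is an \emph{$S$-minor} of a matching covered graph $G$ if it can be obtained from $G$ by deleting removable ears and contracting shores of separating cuts.

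\begin{corollary}
Fix a vortex-free class and a matching covered graph $J$. For matching covered graphs $G$ in this class, each of the following problems is in $\mathsf{RP}$:
\begin{enumerate}[label=(\roman*)]
\item deciding whether $J$ is a matching minor of $G$, provided that $J$ has minimum degree at least three;
\item deciding whether $J$ is an $S$-minor of $G$, provided that $J$ is cubic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to find in each case a finite list of graphs such that the answer is affirmative if and only if $G$ has one of them as a conformal minor. For $(ii)$, Kothari, Lee, Lucchesi and Nunes da Silva~\cite{KLLS} proved that one may take the graphs obtained from $J$ by replacing the vertices of some subset of $V(J)$ with triangles.

For $(i)$, we use the following fact~\cite[Proposition 3.11]{CLM}. If a matching covered graph of order at least four, other than a cycle, is bicontracted until no vertex of degree two remains, then the result does not depend on the choices made, up to isomorphism. Our list consists of the matching covered graphs $J'$ that can be bicontracted to $J$ and have no two adjacent vertices of degree two. Every bisubdivision of such a $J'$ is matching covered and can be bicontracted to $J$. Conversely, by the fact just quoted, every matching covered graph that can be bicontracted to $J$ is a bisubdivision of some such $J'$.

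It remains to see that the list is finite. In a matching covered graph of order at least four, the two neighbors of a vertex of degree two are distinct and nonadjacent. So a bicontraction preserves the difference between the numbers of edges and vertices; call this difference $\delta$. It follows that $J'$ has at most $2\delta$ vertices of degree three or more, and that their degrees sum to at most $6\delta$. Hence $J'$ has at most $3\delta$ vertices of degree two, and its order is at most $5\delta$.
\end{proof}

\end{document}
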